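\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\first}{first}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[Mapping class groups of unbounded genus]{Mapping class groups of unbounded genus and the geometry of surface Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mapping class group of a surface of genus $g$ with one boundary component, with Lickorish's generators and relations of bounded length, satisfies a quadratic isoperimetric inequality whose constant is polynomial in $g$. We also give a distance formula whose constants are polynomial in $g$. We use these estimates to show that the surface Houghton group $\B_n$ has polynomial Dehn function for every $n\ge3$, and to determine word length in $\B_n$ up to a polynomial for every $n\ge 2$.
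\end{abstract}

\maketitle

\section{Introduction and results}

For $n\ge2$, let $\Sigma_n$ be the surface obtained from a sphere with $n$ boundary components by attaching to each of them a ray of two-holed tori, the \emph{pieces}. The \emph{surface Houghton group} $\B_n$ of Aramayona, Bux, Kim and Leininger \cite{ABKL} consists of the mapping classes of $\Sigma_n$ that carry pieces rigidly to pieces outside some compact subsurface, called a \emph{defining surface}. They proved that $\B_n$ is of type $\mathrm F_{n-1}$ and not of type $\mathrm{FP}_n$. Thus $\B_n$ is always finitely generated, and is finitely presented when $n\ge3$. Their paper ends by asking whether some form of distance formula describes its coarse geometry.

A word of length $L$ in $\B_n$ can involve a subsurface of genus proportional to $L$. To understand $\B_n$, one therefore needs estimates for mapping class groups that remain useful when the genus grows as fast as the word. The two basic quantitative results about these groups are Mosher's quadratic isoperimetric inequality \cite{Mos} and the Masur--Minsky distance formula \cite{MM}, and both were proved for one surface at a time. We prove versions of both with polynomial dependence on the genus, and then apply them to $\B_n$.

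\subsection{Isoperimetric inequalities}
Let $S_g$ be a surface of genus $g$ with one boundary component, drawn as a row of $g$ handles. The group $\Map(S_g)$ is generated by Lickorish's $3g-1$ Dehn twists, each supported on at most two consecutive handles.

\begin{theorem}\label{thm:area}
There are constants $C$ and $R$ such that, for all $g\ge2$, every word of length $L$ in the Lickorish generators that is trivial in $\Map(S_g)$ is a product of at most $Cg^9L^2$ conjugates of relations of length at most $R$.
\end{theorem}

We know of no earlier bound for the constant in the quadratic inequality that is subexponential in $g$. Our proof does not use automaticity. The main application is the following.

\begin{theorem}\label{thm:dehn}
There is a constant $c$ such that, for every $n\ge3$, the Dehn function of $\B_n$ is bounded above by a polynomial of degree $c$.
\end{theorem}

Explicit presentations of $\B_n$ were found by Domingo-Zubiaga \cite{DZ}. For Dehn functions of the classical Houghton groups see Lee's exponential bound \cite{Lee} and, for three rays, \cite{DM}. The problem for graph Houghton groups is discussed in \cite{HKUW}.

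\subsection{Distance formulas}
The Masur--Minsky formula expresses word length as a sum of subsurface projections, with constants that depend on the surface. Aougab, Taylor and Webb \cite{ATW} made the pants graph version effective, with constants of size exponential in $g\log g$. We keep the annular terms and replace all the others by a single logarithm.

Let $T_0$ be the standard triangulation of $S_g$, and let $\tw_\gamma$ denote relative twisting about a curve $\gamma$; see Section~\ref{sec:prelim}. Write $[x]_K=x$ if $x\ge K$, and $[x]_K=0$ otherwise.

\begin{theorem}\label{thm:distance}
There are constants $C$ and $K$ with the following property. For $g\ge2$ and $f\in\Map(S_g)$, put
\[
 \Delta(f)=\log\bigl(1+i(T_0,fT_0)\bigr)+\sum_\gamma\,[\tw_\gamma(T_0,fT_0)]_K .
\]
Then the length of $f$ in the Lickorish generators satisfies
\[
 \frac{\Delta(f)}{Cg}\ \le\ |f|\ \le\ Cg^6\Delta(f).
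\]
\end{theorem}

As observed in \cite{ABKL}, a Dehn twist far out in an end of $\Sigma_n$ has small subsurface projections and large word length. So a formula for $\B_n$ must also measure the size of a defining surface. Fix a hyperbolic metric and a marking $\mu$ on $\Sigma_n$ that are preserved, outside a compact set, by the rigid maps between pieces. For $f\in\B_n$, let $\kappa(f)$ be the least integer $k\ge1$ such that
\begin{itemize}
\item $f$ has an $e^k$--bi-Lipschitz representative with a defining surface of genus at most $k$, and
\item the annular projections satisfy $d_\gamma(\mu,f\mu)\le k$ for every curve $\gamma$.
\end{itemize}

\begin{theorem}\label{thm:houghtondistance}
There is a constant $c$ such that, for every $n\ge2$ and every finite generating set of $\B_n$, there is $C$ with
\[
 \kappa(f)/C\ \le\ |f|\ \le\ C\kappa(f)^c\qquad\text{for all } f\neq1 .
\]
\end{theorem}

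This answers the question of \cite{ABKL} up to a polynomial. We do not obtain a bi-Lipschitz formula for $\B_n$, and we have made no attempt to optimize any of the exponents.

\subsection{Methods}
We first contract loops of arc systems by Hatcher's surgery flow \cite{Hat}, which also underlies Mosher's combing. We count the steps of the flow by grouping them into phases, as in work of Agol--Hass--Thurston \cite{AHT} and Erickson--Nayyeri \cite{EN}. Related bounds, in which a power of a twist counts as a single or compressed move, are due to Bell \cite{Bell}, Dynnikov \cite{Dyn} and Lackenby--Yazdi \cite{LY}.

The main difficulty is to return from arc systems to a presentation with relations of bounded length. There are superexponentially many types of arc system, and an induction that loses a constant factor for each handle is of no use. Andersen, Bene and Penner \cite{ABP} associate mapping classes to fatgraphs by a greedy normal form. We use a different greedy procedure, namely Gram--Schmidt in mod $2$ homology. It changes by a bounded amount at every level when an arc is added. As a result, an elementary move becomes one sweep of local generators along the row of handles, and relations between sweeps have area $O(g^2)$.

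\medskip
\noindent{\bf Plan of the paper.}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:surgery} studies surgery of arc systems, and Section~\ref{sec:flags} converts arc systems into words. Theorems~\ref{thm:area} and~\ref{thm:distance} are proved in Section~\ref{sec:mcg}, Theorem~\ref{thm:dehn} in Section~\ref{sec:dehn}, and Theorem~\ref{thm:houghtondistance} in Section~\ref{sec:markings}.

\section{Surfaces}\label{sec:prelim}

The applications to $\B_n$ require punctures, so we fix $p\ge0$. In Sections~\ref{sec:prelim}--\ref{sec:mcg}, $S$ is an oriented surface of genus $g\ge2$ with one boundary component, $p$ punctures and a base point $*\in\partial S$, and $G$ is its pure mapping class group. Constants denoted $C$, or implicit in $O(\cdot)$, may depend on $p$ but never on $g$.

\subsection{Windows and local relators}
Write $S$ as a boundary connected sum $H_1\natural\cdots\natural H_{g+1}$ of \emph{blocks}. For $j\le g$, the block $H_j$ is a one-holed torus with a standard pair of loops $\alpha_j,\beta_j$ at $*$. The last block is a disk containing the punctures. Block $H_j$ is bounded by a loop $\delta_j$ at $*$, and $\delta_1\cdots\delta_{g+1}=\partial S$. The \emph{window} $[i,j]$ is the subsurface $H_i\natural\cdots\natural H_j$, where indices above $g+1$ are ignored. We write $G[i,j]<G$ for its pure mapping class group.

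The \emph{local generators} are the translates to the windows $[j,j+1]$, $j<g$, of a fixed finite generating set of $G[1,2]$, together with fixed finite generating sets of $G[g,g+1]$ and $G[g+1,g+1]$. By Lickorish's theorem and the Birman exact sequence \cite[Chapter 4]{FM}, each $G[i,j]$ with $i<j$ is generated by the local generators of its subwindows. For $p=0$ we may take the local generators to be the Lickorish twists.

Let $R$ be a large constant, independent of $g$, to be determined by the proofs. The \emph{local relators} are
\begin{itemize}
\item the commutators of generators belonging to disjoint windows, and
\item the trivial words of length at most $R$ in the generators of a window with at most $R$ blocks.
\end{itemize}
The \emph{area} of a trivial word is the least number of conjugates of local relators whose product it is. We shall prove Theorems~\ref{thm:area} and~\ref{thm:distance} for these generators and relators, and for every fixed $p$.

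\subsection{Arcs}
An \emph{arc} is the isotopy class of a simple loop at $*$ that is nontrivial in $\pi_1(S,*)$. A \emph{system} is a set of arcs that are disjoint away from $*$. It is \emph{filling} if it generates $\pi_1(S,*)$. In that case its complementary regions are disks with at most one puncture.

A maximal system is a \emph{triangulation}. It has $N=6g+2p-1$ arcs, one of which is $\partial S$. Its regions are once-punctured monogons and triangles with three distinct sides. The \emph{standard triangulation} $T_0$ contains the loops $\alpha_j$, $\beta_j$, $\delta_j$ and $D_j=\delta_1\cdots\delta_j$, and triangulates each block in a fixed way.

Suppose $\A\subset\A'$ are filling systems and $a$ is an arc. Each segment of $a$ in a region of $\A$ crosses each arc of $\A'$ at most twice, so
\begin{equation}\label{eq:complete}
 i(\A',a)\le 2N\bigl(i(\A,a)+1\bigr).
\end{equation}

\subsection{Twisting}
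Give $S$ a hyperbolic metric in which the punctures are cusps and $\partial S\smallsetminus\{*\}$ is a complete geodesic, and realize arcs by geodesics. A \emph{curve} is a simple closed geodesic; one of these is parallel to $\partial S$. For a curve $\gamma$, let $\tw_\gamma(\A,\A')$ be the largest number of crossings between a lift of an arc of $\A$ and a lift of an arc of $\A'$ in the annular cover corresponding to $\gamma$.

A lift that misses the core of the annulus crosses any other lift at most twice, because its preimages in $\mathbb H^2$ bound disjoint half-planes. Hence, if both systems cross $\gamma$, then $\tw_\gamma$ agrees up to a universal additive constant with the annular projection distance $d_\gamma$. Every filling system crosses $\gamma$. We use the following standard facts \cite[Section 2.4]{MM}. The function $d_\gamma$ satisfies the triangle inequality, and is bounded on disjoint arcs. Up to a universal additive error, the annular complex is a line on which powers of the twist about $\gamma$ act by the corresponding translations.

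\begin{lemma}\label{lem:twisting}
There is a universal $K$ such that, for any sequence $\A_0,\dots,\A_L$ of filling systems in which consecutive terms are nested,
\[
 \sum_\gamma\,[\tw_\gamma(\A_0,\A_L)]_K\le CNL .
\]
\end{lemma}

\begin{proof}
We use Behrstock's inequality \cite{Beh} with a universal constant $M$: if $\gamma$ crosses $\beta$ and $\A$ is filling, then $d_\gamma(\A,\beta)\le M$ or $d_\beta(\A,\gamma)\le M$. Leininger's proof \cite{Man} applies to arcs, as follows. If $d_\gamma(\A,\beta)$ is large, then in $\mathbb H^2$ a lift $x$ of an arc crosses three consecutive $\gamma$--translates of a lift of $\beta$, as does the axis of $\gamma$. The two outer translates prevent $x$ from crossing any nontrivial translate of that axis along the middle one. So $d_\beta(\A,\gamma)$ is bounded.

Call $\gamma$ \emph{active} at time $t$ if $\A_0,\A_t,\A_L$ are pairwise more than $2M$ apart in $d_\gamma$. Suppose that two crossing curves $\gamma,\beta$ are active at time $t$. Then at least two of these three systems are more than $M$ from $\beta$ in $d_\gamma$, and at least two are more than $M$ from $\gamma$ in $d_\beta$. This contradicts the inequality. So at most $N$ curves are active at any time.

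Each step changes the projection to $\gamma$ by a bounded amount. Hence, for $K$ large, a curve with $\tw_\gamma(\A_0,\A_L)\ge K$ is active at least $\tw_\gamma(\A_0,\A_L)/C$ times.
\end{proof}

\section{Surgery sequences}\label{sec:surgery}

\subsection{Surgery along one arc}
A \emph{multi-arc} $B$ is a system, called its \emph{support}, with positive integer multiplicities. Let $a$ be an oriented arc with $i(B,a)>0$, and put $B$ and $a$ in minimal position. Cut $B$ at the first point where $a$ meets it, and drag both new ends back along $a$ to $*$. This replaces one copy of an arc by two arcs, and gives a multi-arc $\sigma B$. The \emph{surgery sequence} of $B$ along $a$ is obtained by repeating this until the multi-arc is disjoint from $a$.

The old arc is the product of the two new ones, and the dragged ends run parallel to $a$. This gives the following properties.
\begin{itemize}
\item[(S1)] The supports of $B$ and $\sigma B$ together form a system. If $B$ is filling, so is $\sigma B$.
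\item[(S2)] We have $i(\sigma B,a)<i(B,a)$. If $a'$ is equal to or disjoint from $a$, then $i(\sigma B,a')\le i(B,a')$, and $\tw_\gamma(\sigma B,a')\le\tw_\gamma(B,a')$ for all $\gamma$.
\item[(S3)] If $B\subset B'$, then $\sigma B\subset\sigma B'$ or $B\subset\sigma B'$, according to whether or not $B$ contains the arc that is cut. Thus the sequence of $B'$ induces that of $B$, with pauses.
\end{itemize}
A surgery sequence may be exponentially long, but its support changes rarely.

\begin{proposition}\label{prop:count}
Let $\A$ be a filling system, with all multiplicities equal to one, and put $\lambda=\log(N+i(\A,a))$. There is a set $\Gamma$ of at most $CN^2\lambda$ curves such that the support of the surgery sequence of $\A$ along $a$ changes at most
\[
 CN^3\lambda+CN\sum_{\gamma\in\Gamma}\tw_\gamma(\A,a)
\]
times.
\end{proposition}

\begin{proof}
Extend $\A$ to a triangulation $T$. This changes $\lambda$ by a bounded factor, by \eqref{eq:complete}, and changes each twisting number by a bounded amount. In the sequence of $T$, all copies of the first arc met by $a$ are cut one after the other. We call such a group of surgeries a \emph{step}. By (S3), the support of the sequence of $\A$ changes at most twice during a step. So it suffices to count the steps for $T$.

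\smallskip\noindent\emph{Description of the steps.}
The arc $a$ starts at a corner of a triangle of $T$ and crosses the opposite side. The first step deletes that side, and adds its multiplicity to each of the other two. The support now has one exceptional region $Q$, a quadrilateral or a once-punctured bigon, and $a$ starts at a corner of $Q$.

Let $b$ be the first arc that $a$ now crosses. One of the two arcs produced by cutting $b$ is a side $k$ of $Q$ at the starting corner; we call it the \emph{pivot}. The other is the arc $b'$ obtained by sliding an end of $b$ along $k$. Writing $h$ for multiplicity, the step has the following effect:
\[
 b\text{ is replaced by }b',\qquad h(b')=h(b),\qquad h(k)\text{ increases by }h(b).
\]
The new exceptional region is the union of the triangle with sides $k,b,b'$ and the region on the other side of $b$. The arc $a$ starts at its corner between $k$ and $b'$. So the same description applies to all later steps, and the next pivot is either $k$ or $b'$.

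We regard $b'$ as occupying the same \emph{slot} as $b$. There are then fewer than $N$ slots, and the multiplicity of a slot never decreases. A \emph{phase} is a maximal sequence of consecutive steps with the same pivot.

\smallskip\noindent\emph{The number of phases.}
Each surgery adds one to the total multiplicity and lowers the intersection number with $a$. So all multiplicities are at most $N+i(T,a)$. The sum $\Psi$ of $\log h$ over the slots is therefore nondecreasing, and lies between $0$ and $CN\lambda$.

Consider a run of steps during which $\Psi$ grows by less than $\log\frac32$. Each of these steps has $h(b)<\frac12h(k)$, and no multiplicity grows by a factor $\frac32$ during the run. So when the pivot changes, the multiplicity of the new pivot is less than $\frac34$ of the multiplicity that the previous pivot had when it first served in this run. Since multiplicities never decrease, the successive pivots occupy distinct slots. The run therefore meets at most $N$ phases. It follows that there are at most $CN^2\lambda$ phases in all.

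\smallskip\noindent\emph{The length of a phase.}
The ends of the arcs are linearly ordered at $*$. Throughout a phase, the triangle $k,b,b'$ lies on the same side of the pivot $k$. Each step removes the end adjacent on that side to one end of $k$, and reinserts it next to the other end of $k$.

If that side faces $\partial S$, then no end moves twice, and the phase has at most $2N$ steps. Otherwise, the $m\le2N$ ends lying between the two ends of $k$ are moved cyclically. A \emph{cycle} of $m$ consecutive steps slides each of them once along $k$. It therefore changes the support by a Dehn twist, always in the same direction, about the curve $\gamma$ obtained by pushing $k$ off to that side. Let $\Gamma$ be the set of curves arising in this way.

Suppose the phase contains $D\ge1$ consecutive cycles. Then $a$ crosses $\gamma$, for otherwise a cycle could not lower the intersection number with $a$. During the phase, the projection of the support to the annular complex travels a distance $D$ along a line, up to bounded error. By (S2), $\tw_\gamma(\cdot,a)$ never increases. So the motion is towards $a$, and the phase lowers $\tw_\gamma(\cdot,a)$ by at least $D-C$.

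Using (S2) again, the total number of cycles in all phases with curve $\gamma$ is at most $\tw_\gamma(T,a)$ plus $C$ times the number of those phases. A phase with $D$ cycles has at most $2N(D+1)$ steps, and the proposition follows.
\end{proof}

\subsection{Contracting loops}
Order and orient the arcs of $T_0$. Given a filling system $\A$, run the surgery sequences along these arcs in turn, resetting all multiplicities to one before each. By (S2), the final support is disjoint from $T_0$, and hence is contained in it. Let $\nu(\A)$ be the total number of changes of support, and put $\lambda(\A)=\log(N+i(\A,T_0))$. Proposition~\ref{prop:count} and (S2) give the two bounds
\begin{align}
 \nu(\A)&\le CN^4\lambda(\A)+CN^2\sum_\gamma\,[\tw_\gamma(\A,T_0)]_K,\label{eq:sum}\\
 \nu(\A)&\le CN^4\lambda(\A)\Bigl(1+\max_\gamma\tw_\gamma(\A,T_0)\Bigr).\label{eq:max}
\end{align}

Let $\mathcal P$ be the order complex of the poset of filling systems.

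\begin{corollary}\label{cor:poset}
A loop of length $L$ in $\mathcal P$ that passes through $T_0$ can be contracted using at most $CN^5L^2$ triangles.
\end{corollary}

\begin{proof}
Each vertex $\A$ of the loop has $\lambda(\A)\le CL\log N$, by \eqref{eq:complete}. So Lemma~\ref{lem:twisting} and \eqref{eq:sum} give $\nu(\A)\le CN^5L$. By (S1), the successive supports obtained from $\A$ form a path in $\mathcal P$, once we insert the union of each two consecutive ones.

If $\A\subset\A'$ is an edge of the loop, then (S3) allows us to traverse the two paths simultaneously, keeping the first contained in the second. They therefore cobound a strip of $O(\nu(\A)+\nu(\A')+1)$ triangles. These strips move the loop to a loop of subsystems of $T_0$, which we cone off to $T_0$.
\end{proof}

\section{From arc systems to words}\label{sec:flags}

\subsection{Flags}
Let $V$ be the first homology, with $\mathbb F_2$ coefficients, of the surface obtained by filling in the punctures of $S$. It is a symplectic space of dimension $2g$, spanned by any filling system. A subset $E$ of a system is \emph{nondegenerate} if its classes form a basis of a symplectic subspace. Projecting to the orthogonal complement of that subspace shows:
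\begin{equation}\label{eq:extend}
\parbox{0.82\textwidth}{if $E\subset I$, where $E$ is nondegenerate and the intersection form has rank greater than $|E|$ on the span of $I$, then $E$ can be enlarged by two arcs of $I$ to a nondegenerate set.}
\end{equation}

The regular neighborhood $W(E)$ of a nondegenerate set has connected boundary and genus $|E|/2$. So $S$ is the boundary connected sum of $W(E)$, placed on the left, and a subsurface that we identify with the quotient $S/W(E)$. The other arcs of the system map to simple loops in $S/W(E)$ that are disjoint away from the base point, although some may become trivial or parallel. Their homotopy classes depend only on the isotopy class of $W(E)$.

\begin{definition}[Flag]
A \emph{flag} in a filling system $\A$ is a sequence $F=(P_1,\dots,P_{g+1})$ of subsets of $\A$ such that
\begin{itemize}
\item for $j\le g$, the set $P_j$ is a pair, and $C_j=C_j(F)=P_1\cup\dots\cup P_j$ is nondegenerate with $2j$ elements;
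\item the images of $P_{g+1}$ generate the fundamental group of the punctured disk $S/W(C_g)$.
\end{itemize}
\end{definition}

By \eqref{eq:extend}, any initial sequence of such pairs extends to a flag in $\A$.

A flag determines an element $\theta(F)\in G$ as follows. For $j\le g$, the two loops of $P_j$ have alternating ends in $S/W(C_{j-1})$, and so span a one-holed torus there. The order of their ends at $*$ orders and orients them, and we let $\theta(F)$ send $\alpha_j,\beta_j$ to them. The set $P_{g+1}$ induces a filling system in $S/W(C_g)$. There are finitely many homeomorphism types of such systems, and for each we fix an identification of the punctured disk with $H_{g+1}$.

The restriction of $\theta(F)$ to $H_j$ is the $j$-th \emph{block} of $F$. It depends only on $W(C_{j-1})$ and $P_j$. Note that $\theta(fF)=f\theta(F)$ for $f\in G$.

\begin{lemma}\label{lem:local}
Let $F,F'$ be flags in the same system, whose blocks agree in all positions outside $[i,j]$. Then $\theta(F)^{-1}\theta(F')$ lies in $G[i,j]$, and its length there is bounded in terms of $j-i$ and $p$ only.
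\end{lemma}

\begin{proof}
The element is the identity on the other blocks, so it lies in $G[i,j]$. Collapse the union of the first $i-1$ blocks, which is the same subsurface for both flags. The sets $P_i,\dots,P_j$ of the two flags then become mutually disjoint loops in the union of the blocks $i,\dots,j$. This labelled configuration determines the element. It lies in a surface of bounded type, so there are boundedly many possibilities for it up to homeomorphism.
\end{proof}

\subsection{Sweeps}
\begin{definition}[Sweep]
A \emph{$k$--sweep} from $F'$ to $F$ is a sequence of flags $F'=M_0,\dots,M_{g+1}=F$ in one system, such that $M_m$ has the blocks of $F$ in positions $\le m$, and the blocks of $F'$ in positions $>m+k$.
\end{definition}

By Lemma~\ref{lem:local}, $\theta(M_{m-1})^{-1}\theta(M_m)$ is represented by a word $x_m$ of bounded length in the generators of $G[m,m+k]$. The \emph{word of the sweep} is $x_1\cdots x_{g+1}$. It has length $O(g)$ and represents $\theta(F')^{-1}\theta(F)$. All values of $k$ below are absolute constants, and we choose $R$ large enough for them.

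\begin{lemma}\label{lem:triangle}
Let $x$, $y$, $z$ be the words of $k$--sweeps from $F''$ to $F'$, from $F'$ to $F$, and from $F''$ to $F$, all in the same system. Then $xyz^{-1}$ has area $O(g^2)$.
\end{lemma}

\begin{proof}
Denote the flags of the three sweeps by $X_m,Y_m,Z_m$, and their factors by $x_m,y_m,z_m$. For $m>g+1$, put $X_m=F'$ and $x_m=1$. If $i>m+k$, then $y_m$ and $x_i$ lie in disjoint windows. So $O(g^2)$ commutations transform $xy$ into
\[
 (x_1\cdots x_k)(x_{k+1}y_1)(x_{k+2}y_2)\cdots(x_{k+g+1}y_{g+1}).
\]

Let $\pi_m=x_1\cdots x_{m+k}\,y_1\cdots y_m$, so that $\theta(F'')\pi_m=\theta(X_{m+k})\,y_1\cdots y_m$. The element $y_1\cdots y_m$ is supported on the first $m+k$ blocks, where $X_{m+k}$ agrees with $F'$. Hence $\theta(F'')\pi_m$ has the blocks of $Y_m$ in positions $\le m+k$, and the blocks of $X_{m+k}$ in later positions. The first $m+k$ blocks of $Y_m$ and of $X_{m+k}$ have the same union. So taking the first $m+k$ sets of $Y_m$, followed by the remaining sets of $X_{m+k}$, gives a flag $M$ with $\theta(M)=\theta(F'')\pi_m$.

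Both $M$ and $Z_m$ have the blocks of $F$ in positions $\le m$, and the blocks of $F''$ in positions $>m+2k$. By Lemma~\ref{lem:local}, the element $r_m=\pi_m^{-1}z_1\cdots z_m$ has bounded length in $G[m+1,m+2k]$, and $r_{g+1}=1$. The identities
\[
 x_1\cdots x_k\,r_0=1,\qquad r_{m-1}z_m=x_{m+k}\,y_m\,r_m\quad(1\le m\le g+1)
\]
are therefore local relators. Together they convert the rearranged word into $z$.
\end{proof}

We next produce sweeps. Say that $F$ and $F'$ are \emph{$k$--close} if $|C_j(F)\mathbin\triangle C_j(F')|\le k$ for all $j\le g$. Write $F\preceq_kF'$ if $C_j(F)\subset C_{j+k}(F')$ whenever $j+k\le g$. Counting elements shows that $F\preceq_kF'$ implies that the two flags are $8k$--close.

\begin{lemma}\label{lem:lower}
Consider flags in a fixed filling system.
\begin{enumerate}
\item If $F\preceq_kF'$, then there is a $k$--sweep from $F'$ to $F$.
\item If $F_1,\dots,F_q$ are pairwise $k$--close, then there is a flag $E$ with $E\preceq_{qk}F_i$ for all $i$.
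\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $1\le m\le g$, begin $M_m$ with the first $m$ pairs of $F$. If $m+k\le g$, use \eqref{eq:extend} to add $k$ pairs so as to reach the set $C_{m+k}(F')$, and continue with the remaining sets of $F'$. Otherwise, complete $M_m$ arbitrarily.

(2) The sets $I_j=\bigcap_iC_j(F_i)$ are nested. Each is obtained from the nondegenerate set $C_j(F_1)$ by deleting at most $qk$ arcs, so the form has rank at least $2(j-qk)$ on its span. By \eqref{eq:extend}, for $j\le g-qk$ there are nested nondegenerate sets of size $2j$ contained in $I_{j+qk}$. Complete them to a flag.
\end{proof}

\subsection{The greedy flag}
An \emph{ordered system} is a finite set of pairs consisting of an arc and a real number, its \emph{priority}. We require that the priorities be distinct and that the arcs form a filling system. An arc may occur more than once. The group $G$ acts on ordered systems, preserving priorities.

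The \emph{greedy flag} $\Phi(\A)$ of an ordered system is defined inductively. Suppose the pairs chosen so far span $V_{j-1}\subset V$. Let $e_j$ be the first element of $\A$ not in $V_{j-1}$, and let $u_j$ be its projection to $V_{j-1}^\perp$. Let $e_j'$ be the first element that pairs nontrivially with $u_j$, and put $P_j=\{e_j,e_j'\}$. Finally, let $P_{g+1}$ consist of all the arcs of $\A$.

Adding one arc can change almost all of the pairs $P_j$. The key point is that their unions $C_j$ are stable.

\begin{lemma}\label{lem:greedy}
If $\A'$ is obtained from $\A$ by adding one element, then $\Phi(\A)$ and $\Phi(\A')$ are $10$--close.
\end{lemma}

\begin{proof}
For $u\in V\smallsetminus\{0\}$, let $\first(u)$ be the first element of $\A$ that pairs nontrivially with $u$. For a subspace $U$, let $P(U)$ be the set of values of $\first$ on $U\smallsetminus\{0\}$. By Gaussian elimination, $|P(U)|=\dim U$.

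Let $u_j'$ be the projection of $e_j'$ to $V_{j-1}^\perp$. The vectors $u_j,u_j'$ form a symplectic basis of $V$, and by construction $\first(u_j)=e_j'$ and $\first(u_j')=e_j$. In particular, $P(V)$ consists of all the $e_j$ and $e_j'$.

Let $U_t$ be the span of the elements of priority at most $t$. Any $e\in\A$ can be written as
\[
 e=\sum_j\bigl(\langle e,u_j'\rangle u_j+\langle e,u_j\rangle u_j'\bigr).
\]
So $U_t$ lies in the span of the $u_j$ with $e_j\le t$ and the $u_j'$ with $e_j'\le t$. It equals this span, by counting dimensions. Hence $P(U_t)=\{e_j': e_j\le t\}\cup\{e_j:e_j'\le t\}$. Since $e_j<e_j'$ and $e_1<e_2<\cdots$, we conclude that
\[
 P(U_t)\cup\{e\in P(V):e\le t\}=\{e_j,e_j':e_j\le t\}.
\]
The right side is one of the sets $C_j$, and every $C_j$ arises for some $t$.

Now add an element $e_*$. The function $\first$ is unchanged on $e_*^\perp$, and $U_t$ grows by at most one dimension. The old and new versions of $P(U_t)$ both contain $P(U_t\cap e_*^\perp)$, so they differ in at most three elements. Similarly, the two versions of $P(V)$ differ in at most two. Thus each $C_j(\Phi(\A))$ differs in at most five elements from some $C_{j'}(\Phi(\A'))$. Comparing sizes gives $|j-j'|\le2$, and the lemma follows.
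\end{proof}

Let $\mathcal X$ be the square complex whose vertices are the ordered systems. Its edges correspond to adding one element, and its squares to adding two elements in either order.

Consider an edge of $\mathcal X$, with greedy flags $F,F'$ at its ends. By Lemmas~\ref{lem:greedy} and~\ref{lem:lower}, there is a flag $E\preceq_{20}F,F'$ in the larger of the two systems, together with sweeps from $F$ and from $F'$ to $E$. Choose these once and for all, and label the edge by the word of the first sweep followed by the inverse of the word of the second. This \emph{label} has length $O(g)$ and represents $\theta(F)^{-1}\theta(F')$.

\begin{proposition}\label{prop:labels}
The label of the boundary of any square of $\mathcal X$ has area $O(g^2)$.

Moreover, suppose the flags at the ends of an edge have the same blocks outside a window $[j,j+1]$. Then the label of the edge can be converted, using $O(g^2)$ local relators, into a word of bounded length in the generators of that window.
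\end{proposition}

\begin{proof}
The four flags at the vertices of a square, and the four flags $E$ chosen for its edges, all lie in the largest system of the square. They are pairwise $k$--close for an absolute constant $k$. Lemma~\ref{lem:lower} gives a ninth flag, with sweeps to it from all eight. This divides the square into eight triangles, and Lemma~\ref{lem:triangle} applies to each.

For the second statement, put $M_m=F$ for $m<j$ and $M_m=F'$ for $m\ge j$. This is a sweep from $F$ to $F'$ with only one nontrivial factor. Apply Lemma~\ref{lem:triangle} to $F$, $F'$ and $E$.
\end{proof}

\section{Estimates for mapping class groups}\label{sec:mcg}

Give the arcs of $T_0$ priorities by levels. Level $j$ consists of $D_j$ and the arcs in $H_j$, with $\alpha_j$ and $\beta_j$ coming first. The greedy flag then has $P_j=\{\alpha_j,\beta_j\}$. We normalize the choices in the definition of $\theta$ so that $\theta(\Phi(T_0))=1$.

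\begin{lemma}\label{lem:generator}
For each local generator $s$, there is a path of bounded length in $\mathcal X$ from $T_0$ to $sT_0$ whose label can be converted into $s$ using $O(g^2)$ local relators.
\end{lemma}

\begin{proof}
Choose $j\le g$ with $s\in G[j,j+1]$. The triangulations $T_0$ and $sT_0$ differ only in the subsurface $Y$ between $D_{j-1}$ and $D_{j+1}$. Surgery of $T_0$ along the arcs of $sT_0$ connects them by adding and deleting arcs in $Y$. The length of this path is bounded, as the pair $(Y,s)$ has boundedly many types. Give the new arcs priorities in the range of levels $j$ and $j+1$. With boundedly many further moves, we can arrive at the priorities of $sT_0$.

At each vertex of the path, the greedy procedure first chooses the standard pairs $P_1,\dots,P_{j-1}$. The arcs in $Y$ span the homology of the window, so the next pairs are chosen among them. If $j+1\le g$, then $W(C_{j+1})$ is the subsurface bounded by $D_{j+1}$, and all later blocks are again standard. Thus all the flags along the path have the same blocks outside $[j,j+1]$.

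By Proposition~\ref{prop:labels}, the label converts into a word of bounded length in this window. That word represents $s$, so one more local relator finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $w$ be a trivial word of length $L$. Translates of the paths in Lemma~\ref{lem:generator} form a loop of length $O(L)$ in $\mathcal X$ through $T_0$. Its label converts into $w$ using $O(g^2L)$ local relators.

Assign to every arc in $S$ a new priority, so that these are distinct from each other and from the priorities on the loop. This makes $\mathcal P$ a subcomplex of the order complex of the poset of ordered systems. Each vertex of the loop is joined to its newly prioritized copy through their union, so $O(L)$ triangles move the loop into $\mathcal P$. There we contract it using $O(N^5L^2)$ triangles, by Corollary~\ref{cor:poset}.

All the ordered systems involved have $O(N)$ elements. Replace each inclusion by an increasing edge path in $\mathcal X$. Two increasing paths with the same endpoints differ by $O(N^2)$ squares, so the loop is contracted in $\mathcal X$ by $O(N^7L^2)$ squares. By Proposition~\ref{prop:labels}, $w$ has area $O(g^9L^2)$.
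\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
By Lemma~\ref{lem:generator}, the systems $T_0$ and $fT_0$ are joined by a path of length $O(|f|)$ in $\mathcal P$. So \eqref{eq:complete} bounds the logarithm in $\Delta(f)$ by $C|f|\log N$, and Lemma~\ref{lem:twisting} bounds the sum by $CN|f|$. This is the first inequality.

For the second, note that each change of support in a surgery sequence adds at most two arcs and deletes at most one. Changing all priorities takes $O(N)$ edges. So $fT_0$ is joined to $T_0$ by a path of length $O(\nu(fT_0)+N)$ in $\mathcal X$. Its label represents $f^{-1}$, whence
\begin{equation}\label{eq:length}
 |f|\le Cg\bigl(\nu(fT_0)+N\bigr).
\end{equation}
If $f\ne1$, then $i(T_0,fT_0)\ge1$, so $\lambda(fT_0)\le C\log N\cdot\log(1+i(T_0,fT_0))$. Now apply \eqref{eq:sum}.
\end{proof}

\section{The Dehn function of $\B_n$}\label{sec:dehn}

\subsection{Shifts and generators}
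We work in the finite index subgroup $P\B_n$ that fixes each end. All rigid structures on $\Sigma_n$ give isomorphic groups \cite{ADL}, and the following model is convenient.

Take a disk in $\mathbb R^2$ with $n$ horizontal half-strips attached. The first goes to the right, around the points $(k,0)$, $k\ge1$. For $2\le i\le n$, the $i$-th goes to the left, around the points $(-k,i)$, $k\ge1$. Double this region along its boundary. On the front copy, replace a small disk around each of the points by a translate of a fixed handle. The result is $\Sigma_n$, and horizontal translation provides the rigid structure.

A braid on these points that is eventually a translation along each ray determines an element of $P\B_n$, by carrying the handles along without rotating them. For $2\le i\le n$, choose a \emph{lane} from $(-1,i)$ to $(1,0)$ that moves steadily to the right, with distinct lanes meeting only at $(1,0)$. The \emph{shift} $s_i$ slides each handle one step along the line formed by ray $i$, its lane and ray $1$. For $v=(v_2,\dots,v_n)$ with nonnegative entries, write $s^v=s_2^{v_2}\cdots s_n^{v_n}$.

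Let $Z(m)$ be the union of the central sphere and the first $m$ pieces of ray $1$. Let $b_2,\dots,b_n$ be its boundary curves facing the other rays. Let $H\subset Z(2)$ be the genus two subsurface with one boundary component that surrounds the first two handles. Fix a finite generating set $X$ of $\Map(H)$, and for $y\in X$ put
\[
 y^{(j)}=s_2^jys_2^{-j}.
\]
This element is supported on handles $j+1$ and $j+2$. Finally, let $c_l$ be the band sum, along lane $l$, of $b_l$ with a nonseparating curve in the first handle. Let $t_l$ be the Dehn twist about $c_l$.

\begin{lemma}\label{lem:gens}
For $m\ge2$, the group $\Map(Z(m))$ is generated by $t_2,\dots,t_n$ and the $y^{(j)}$ with $0\le j\le m-2$. The commutator $s_is_js_i^{-1}s_j^{-1}$ lies in $\Map(H)$. For all $i$ and $l$, there is $h\in\Map(H)$ with $s_it_ls_i^{-1}=ht_lh^{-1}$.
\end{lemma}

\begin{proof}
The $y^{(j)}$ generate the mapping class group of the row of handles. By the Birman exact sequence, it remains to generate the twists about the holes $b_l$, and the pushes of these holes along loops.

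Pushing $b_l$ along a nonseparating simple loop in the row of handles gives, up to a twist about $b_l$, the product of a twist in that row and a conjugate of $t_l^{\pm1}$ by an element supported there. The lantern relation, applied to $b_l$ and three nonseparating curves bounding a pair of pants in $H$, gives the twist about $b_l$. The push of one hole around another is obtained from the commutator of their pushes along two loops in $H$ that cross once. This proves the first statement.

The commutator of two shifts is a braid on the first two handles. For the last statement, the curves $c_l$ and $s_i(c_l)$ can be isotoped to agree outside $H$, and to meet $H$ in nonseparating arcs with the same endpoints. The group $\Map(H)$ acts transitively on such arcs.
\end{proof}

Given $f\in P\B_n$, we can choose $v,v'$ so that $s^vf(s^{v'})^{-1}$ is supported in some $Z(m)$: push a large defining surface, and its image, into the first ray. So $P\B_n$ is generated by the shifts, the set $X$ and the twists $t_l$.

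For the rest of this section, assume $n\ge3$. By \cite{ABKL}, we may fix a finite presentation of $P\B_n$ on these generators. We say that a family of relations has \emph{polynomial cost} if the areas are bounded by a polynomial in the exponents and lengths involved, whose degree does not depend on $n$.

\subsection{Relations far from the center}
Consider a Y-shaped subset of the plane that moves steadily from left to right. Its two branches come from distinct rays on the left, and they merge into a \emph{tail} of ray $1$. The branches may pass through some of the initial handles of ray $1$. Let $a$ and $b$ be the two shifts that slide handles along the branches into the tail.

\begin{lemma}\label{lem:doubling}
Fix such a Y, and an element $y$ supported on a row of handles in the tail. Then the relations $a^kya^{-k}=b^kyb^{-k}$, $k\ge1$, have polynomial cost.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of braids on the points of the Y that are eventually translations. This is the braided Houghton group ${\rm br}H_3$, and it maps to $P\B_n$ as above. Let $\Lambda_0<\Lambda$ consist of the braids that fix a half-strip around the tail pointwise, so that $\Lambda_0\cong{\rm br}H_2$. The group ${\rm br}H_n$ is of type $\mathrm F_{n-1}$ \cite[Theorem 5.24]{GLU}; see also \cite{Fun}. Hence $\Lambda$ is finitely presented and $\Lambda_0$ is finitely generated.

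Fix a finite presentation of $\Lambda$ whose generators include $a$, $b$ and a generating set of $\Lambda_0$. For a word $w$ representing an element of $\Lambda_0$, let $\|w\|$ be the minimum of $|u|+\mathrm{Area}(wu^{-1})$ over the words $u$ in the generators of $\Lambda_0$ that represent the same element. Any endomorphism of $\Lambda$ that maps $\Lambda_0$ into itself, applied letter by letter, multiplies $\|\cdot\|$ by at most a constant.

We use two such endomorphisms. The first is $x\mapsto b^{-1}xb$. The second replaces every strand by two horizontally adjacent parallel strands, and then respaces the points along each part of the Y. It sends $a$ to $a^2$ and $b$ to $b^2$, and is the braided form of the doubling map of Houghton's groups; compare \cite{BCMR}.

The words $w_k=b^{-k}a^k$ represent elements of $\Lambda_0$. Doubling sends $w_k$ to $w_{2k}$, and $w_{k+1}=(b^{-1}w_kb)w_1$. Therefore
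\[
 \|w_{2k}\|\le C\|w_k\|,\qquad\|w_{2k+1}\|\le C\|w_{2k}\|+C,
\]
and $\|w_k\|$ is bounded by a polynomial in $k$. Its degree depends only on ${\rm br}H_3$.

In $P\B_n$, the relators of $\Lambda$ have bounded area, and $y$ commutes with each generator of $\Lambda_0$. So $y$ commutes with $w_k$ at polynomial cost.
\end{proof}

\begin{lemma}\label{lem:far}
For $y\in X$, the following relations have polynomial cost:
\begin{enumerate}
\item $s_iy^{(j)}s_i^{-1}=y^{(j+1)}$, for $j\ge0$ and $2\le i\le n$;
\item $[x,y^{(j)}]=1$, for $j\ge2$ and $x\in X\cup\{t_2,\dots,t_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:doubling}, $y^{(j)}=s_i^jys_i^{-j}$ at polynomial cost. This gives (1).

For (2), choose $l$ so that $x$ is supported near the union of $H$, lane $l$ and $b_l$. Since $n\ge3$, there is $i\ge2$ with $i\ne l$. Join ray $i$ to the third handle of ray $1$ by a path that avoids this support, passing above or below $H$. Let $b$ be the shift along this path, which leaves the first two handles in place. By (1), and by Lemma~\ref{lem:doubling} applied to $s_l$ and $b$,
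\[
 y^{(j)}=s_l^{j-2}y^{(2)}s_l^{2-j}=b^{j-2}y^{(2)}b^{2-j}
\]
at polynomial cost. Both $b$ and $y^{(2)}$ commute with $x$, so (2) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dehn}}
Call a word in the letters $y^{(j)}$ and $t_l$ \emph{local}. Let $u$ be a positive word of length $k$ in the shifts. We first show that the conjugate by $u$ of any $y\in X$, or of any $t_l$, can be converted at polynomial cost into a local word of length $O(k+1)$.

For $y\in X$, this is Lemma~\ref{lem:far}(1). For $t_l$, we show by induction on $k$ that $ut_lu^{-1}$ converts into $qt_lq^{-1}$, where $q$ is a word of length $O(k)$ in the $y^{(j)}$. Indeed, conjugating by one more shift raises every superscript in $q$ by one, and replaces $t_l$ by $ht_lh^{-1}$ as in Lemma~\ref{lem:gens}.

Commutators of shifts lie in $\Map(H)$. So, by moving $s_i$ to its place one letter at a time, we also convert $s^vs_i(s^{v+e_i})^{-1}$ into a local word of length $O(|v|+1)$, at polynomial cost. Here $e_i$ is the standard basis vector, and $|v|$ is the sum of the entries of $v$.

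Now let $w=x_1\cdots x_L$ be a trivial word in $P\B_n$. Let $v_j$ be the sum of $(L,\dots,L)$ and the vector of exponent sums of the shifts in $x_1\cdots x_j$. These vectors are nonnegative. Moreover $v_L=v_0$, since the exponent sums record the translations of the ends. A conjugate of $w$ is freely equal to
\[
 \prod_{j=1}^Ls^{v_{j-1}}x_j(s^{v_j})^{-1}.
\]
At polynomial cost, we convert this into a local word $w'$ of length $O(L^2)$, supported in $Z(m)$ with $m=O(L)$. Since $\Map(Z(m))$ injects into $\Map(\Sigma_n)$, the word $w'$ is trivial in $\Map(Z(m))$.

Shrink $b_2,\dots,b_n$ to punctures. This gives the surface $S$ of Section~\ref{sec:prelim}, with $g=m$ and $p=n-1$, where the $j$-th handle is the block $H_{m+1-j}$. The kernel of $\Map(Z(m))\to G$ is central, and is free abelian on the twists about the $b_l$. We take the images of the $y^{(j)}$ and $t_l$ to be among the local generators of $G$. We lift the finitely many other local generators, and write the twists about the $b_l$, as fixed words in $X$ and the $t_l$. By Theorem~\ref{thm:area}, the image of $w'$ in $G$ has a van Kampen diagram with $O(L^{13})$ local relators.

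Each local relator lifts to a word that equals a bounded product of twists about the $b_l$, and this equality has polynomial cost in $P\B_n$. For commutators of distant generators, this follows from Lemma~\ref{lem:far}(2) after conjugating by a power of $s_2$. All the remaining equalities are conjugates, by powers of $s_2$, of finitely many relations.

The conjugating words in the diagram have polynomial length. By Lemma~\ref{lem:far}(2), the twists about the $b_l$ commute with them at polynomial cost. We have thus converted $w'$ into a word of polynomial length in these commuting twists. It is trivial, so all its exponent sums vanish, and it has polynomial area.

None of the degrees in this argument depends on $n$. Since Dehn functions are invariant under passing to finite index subgroups, the theorem follows. \qed

\section{Word length in $\B_n$}\label{sec:markings}

We now allow any $n\ge2$. The generators of Section~\ref{sec:dehn} are still available, as Lemma~\ref{lem:gens} did not use the assumption $n\ge3$.

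\begin{proof}[Proof of Theorem~\ref{thm:houghtondistance}]
Each element $s$ of a finite generating set has a bi-Lipschitz representative that is rigid outside a compact set. The markings $\mu$ and $s\mu$ agree outside a compact set, so $d_\gamma(\mu,s\mu)$ is bounded independently of $\gamma$. Under composition, bi-Lipschitz constants are submultiplicative, while annular distances and genera of defining surfaces are subadditive. Hence $\kappa(ff')\le\kappa(f)+\kappa(f')$, and $\kappa(f)\le C|f|$ for $f\neq 1$.

For the other inequality we may assume that $f\in P\B_n$. Put $k=\kappa(f)$. There are $v$, $v'$ and $m$, all of size $O(k)$, such that $f'=s^vf(s^{v'})^{-1}$ has an $e^{Ck}$--bi-Lipschitz representative supported in $Z(m-1)$. Also $d_\gamma(\mu,f'\mu)\le Ck$ for all $\gamma$. It suffices to bound $|f'|$.

Identify $Z(m)$ with $S$ as before. The arcs of $T_0$ are represented in $Z(m)$ by loops of length $O(m)$, so their images under $f'$ have length at most $e^{Ck}$. The metric has bounded geometry, and therefore $\lambda(f'T_0)\le Ck$.

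Next we bound the twisting. The intersection number of $T_0$ with $\mu$ is $O(m^2)$. So $d_\gamma(T_0,\mu)=O(m^2)$ for every nonperipheral curve $\gamma$ in $Z(m)$, and the same holds for $d_\gamma(f'T_0,f'\mu)$. The triangle inequality gives $\tw_\gamma(T_0,f'T_0)=O(k^2)$. For the curve parallel to $\partial S$ the twisting is bounded, since $f'$ fixes the arc $\alpha_1$.

By \eqref{eq:max} and \eqref{eq:length}, the image of $f'$ in $G$ has length $O(k^8)$ in the local generators. Each of these generators lifts to an element of length $O(m)$ in $\B_n$. We obtain $f''\in\Map(Z(m))$, of length $O(k^9)$ in $\B_n$, such that $(f'')^{-1}f'$ is a product of powers of the twists about the $b_l$. The exponent of each twist is at most $\kappa((f'')^{-1}f')+C$, which is $O(k^9)$ by the first paragraph. Hence $|f'|=O(k^9)$.
\end{proof}

\begin{remark}
We do not know whether the constant in Theorem~\ref{thm:area} can be taken independent of $g$, nor whether $\B_n$ has quadratic Dehn function for large $n$. A bi-Lipschitz distance formula for $\B_n$, or for the marking graph of $\Sigma_n$, also remains to be found.
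\end{remark}

\end{document}
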